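\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\itshape}
\def\eps{\varepsilon}

\begin{document}

\title{A Short Proof of the Equilibrium Theorem for Costly Voting in the Hotelling--Downs Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Costly Voting in the Hotelling--Downs Model}
\institute{}
\maketitle

\begin{abstract}
Wolf and Meir proved that the Hotelling--Downs game with uniformly distributed voters and a regular distribution $K$ of voting costs has a unique equilibrium, whose gap solves one scalar equation. We give a shorter proof. A single inequality shows that every maximizer of $(1-t)K(t)$ is the gap of an equilibrium. The inequality does not use regularity, so it also shows that a pure equilibrium exists for every cost distribution in their model, which they left open. We then carry the argument over to alienated voters and competitive candidates.
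\end{abstract}

\section{Introduction}

Candidates in two-party elections often stay apart, although the \emph{Hotelling--Downs model}~\cite{hotelling,downs} places both at the median voter. Abstention is one explanation: when platforms are alike, few citizens find it worthwhile to vote.

Wolf and Meir~\cite{WM} study this effect in a model where each voter draws a cost from a distribution with CDF $K$ and density $k$, and votes if the advantage of her preferred platform covers that cost. Their main result concerns a uniform electorate~\cite[Sect.~3.1]{WM}. Every equilibrium is symmetric, with a gap $\Delta$ solving $K(\Delta)=(1-\Delta)k(\Delta)$. If $K$ is regular, there is exactly one root and exactly one equilibrium.

Most of their proof is spent on existence. They obtain a root from two estimates of $\int k/K$, one at each end of the interval. They next use regularity to show that a deviator's payoff is single-peaked on her own side of the opponent, and then treat deviations across the opponent and onto her.

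In this paper we replace these steps by a maximization. The gap equation is the first-order condition for
\[
R(t):=(1-t)K(t),
\]
which counts the votes cast outside the two platforms at the symmetric profile with gap $t$. A global maximizer of $R$ turns out to withstand all deviations at once.

\subsection{Our Contribution}

We prove the theorem of Wolf and Meir in full, starting from the definition of the game (Theorem~\ref{thm:main}). Existence comes from one displayed inequality (Lemma~\ref{lem:max}), which uses only that $K$ is non-decreasing. No endpoint estimate or single-peakedness argument is needed. Regularity enters once, to say that an injective function takes the value $1$ at most once.

As a result, a pure equilibrium exists for uniform voters whether or not $K$ is regular (Corollary~\ref{cor:exist}). This answers a question in~\cite[App.~C]{WM}. The comparison of cost distributions by reverse hazard rate also extends to irregular $K$ (Proposition~\ref{prop:rhr}).

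Wolf and Meir generalize their theorem to every alienation level $\alpha\ge0$ and competitiveness $\beta<1$, assuming that $k/K$ is non-increasing. We reprove this version and its comparative statics as well, again with no monotonicity assumption on $k/K$ for existence (Theorem~\ref{thm:gen} and Proposition~\ref{prop:cs}).

\subsection{Related Work}

\paragraph{Abstention}
Hinich and Ordeshook~\cite{HO} brought abstention into spatial competition. Anderson and Glomm~\cite{AG} showed that vote maximizers leave the median when voters abstain from alienation and indifference. The closest work is~\cite{WM}, and the only earlier proof of the theorem that we know of is there. We take from it the model, the payoff formulas, and the observation that crossing the opponent leaves a candidate less room. Our proofs of the necessary conditions are condensed forms of its first-order arguments. The new ingredients are Lemmas~\ref{lem:max} and~\ref{lem:gen}.

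\paragraph{Equilibria as maximizers}
Locating an equilibrium by maximizing an auxiliary function is an established idea in oligopoly theory~\cite{BV,slade} and underlies potential games~\cite{MS}. The link to oligopoly is close: the first term of the payoff~\eqref{eq:u} below is a Cournot revenue, with flank lengths as outputs. Symmetric Cournot games are known to have equilibria without concave profits, by monotone fixed-point arguments~\cite{RS,AL}. Our function $R$ depends on the gap alone, and we do not claim that it is a potential for the game.

\paragraph{Virtual costs}
A buyer with value $1$ who offers the price $t$ to a seller with cost distribution $K$ earns $R(t)$ in expectation. The relation between such objectives and virtual costs is classical~\cite{myerson,BR}. It explains why Myerson's regularity condition appears in a voting game.

\paragraph{Road map}
Section~\ref{sec:model} defines the game, and Section~\ref{sec:base} contains the whole proof of the main theorem. Section~\ref{sec:ext} treats the extensions, with two proofs deferred to Appendix~\ref{app}. Section~\ref{sec:disc} lists what remains open.

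\section{Model}\label{sec:model}

We recall the game of~\cite{WM} for a uniform electorate.

\subsection{Voters, Costs, and Participation}

Voters are spread uniformly over $[0,1]$. Each has a voting cost, independent of her position, with CDF $K$.

\begin{assumption}[Standing assumptions]\label{ass}
$K$ is continuous on $[0,1]$, with $K(0)=0$ and $K(1)\le1$. Its derivative $k$ exists, is continuous and is positive on $(0,1)$.
\end{assumption}

We set $K(t):=0$ for $t<0$ and $K(t):=K(1)$ for $t>1$, and write $G(t):=\int_0^tK$. Since $K$ is non-decreasing, $G$ is convex on $\mathbb R$. In particular it lies above its tangents:
\begin{equation}\label{eq:tangent}
G(t)+(s-t)K(t)\le G(s)\qquad\text{for all }s,t .
\end{equation}
On $(0,1)$ define the \emph{reverse hazard rate} $r:=k/K$ and the \emph{virtual cost} $\psi(t):=t+K(t)/k(t)$. Following~\cite{WM}, we call $K$ \emph{regular} if $\psi$ is strictly increasing, and \emph{super-regular} if $r$ is non-increasing.

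Two candidates choose platforms $c_1,c_2\in[0,1]$. A voter at $x$ votes for candidate $i$ if her cost is at most the benefit $B_i(x):=|x-c_{-i}|-|x-c_i|$.

\subsection{Candidates and Objectives}

Candidate $i$ maximizes her vote share $u_i:=\int_0^1K(B_i(x))\,dx$. An \emph{equilibrium} is a pure Nash equilibrium, and we identify profiles that differ only in the candidates' labels.

The \emph{gap} is $|c_1-c_2|$. A candidate's \emph{flank} is the part of $[0,1]$ behind her, on the side away from the opponent. The two flank lengths and the gap add up to $1$.

Suppose the gap is $t$ and a candidate's flank has length $a$. Her benefit is $t$ on the flank, is $t-2y$ at distance $y\le t$ toward the opponent, and is non-positive beyond the opponent. Her vote share is therefore
\begin{equation}\label{eq:u}
u(a,t)=aK(t)+\tfrac12G(t).
\end{equation}
At a tie both shares are zero, so \eqref{eq:u} holds with either side taken as the flank. We write $P(t):=\big(\frac{1-t}2,\frac{1+t}2\big)$ for the \emph{symmetric profile} with gap $t$.

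\subsection{Extensions: Alienation and Competitiveness}

With \emph{alienation} $\alpha\ge0$ the benefit is $|x-c_{-i}|-(1+\alpha)|x-c_i|$. With \emph{competitiveness} $\beta\in[0,1)$ candidate $i$ maximizes $u_i-\beta u_{-i}$. Put $\lambda:=2+\alpha$. The benefit is now $t-\alpha y$ at distance $y$ into the flank and $t-\lambda y$ at distance $y\le t$ toward the opponent, so
\begin{equation}\label{eq:ugen}
u(a,t)=\int_0^aK(t-\alpha y)\,dy+\frac{G(t)}\lambda .
\end{equation}
This is non-decreasing in both arguments and concave in $a$. For $\alpha>0$, integrating gives
\begin{equation}\label{eq:ualpha}
\alpha\,u(a,t)=\frac{2(1+\alpha)}\lambda\,G(t)-G(t-\alpha a).
\end{equation}

\section{Costly Voting}\label{sec:base}

In this section $\alpha=\beta=0$.

\subsection{Equilibrium Characterization}

\begin{lemma}[Maximizing the flank vote]\label{lem:max}
If $\Delta$ maximizes $R(t)=(1-t)K(t)$ on $[0,1]$, then $P(\Delta)$ is an equilibrium.
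\end{lemma}

\begin{proof}
Let either candidate move to any position, at distance $t\ge0$ from her opponent. The opponent is within $\frac{1+\Delta}2$ of both endpoints, so the deviator's flank has length $a\le\frac{1+\Delta}2-t$. By \eqref{eq:u}, the choice of $\Delta$, and \eqref{eq:tangent},
\begin{align*}
2u(a,t)&\le(1+\Delta-2t)K(t)+G(t)\\
&=R(t)+\big[G(t)+(\Delta-t)K(t)\big]\;\le\;R(\Delta)+G(\Delta).
\end{align*}
The right side is twice her share at $P(\Delta)$. \qed
\end{proof}

\begin{theorem}[Uniform voters; Wolf and Meir~\cite{WM}]\label{thm:main}
Let $K$ satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] Each equilibrium has the form $P(\Delta)$, where $0<\Delta<1$ and
\begin{equation}\label{eq:foc}
K(\Delta)=(1-\Delta)k(\Delta),\qquad\text{that is,}\qquad\psi(\Delta)=1 .
\end{equation}
\item[(b)] For regular $K$, Eq.~\eqref{eq:foc} has exactly one root $\Delta^*\in(0,1)$, and $P(\Delta^*)$ is the one and only equilibrium.
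\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take an equilibrium with gap $\Delta$. A tie pays zero and every other position pays more, so $\Delta>0$. Let $a$ be the flank length of either candidate. Moving $\eps$ toward the opponent pays her $f(\eps):=u(a+\eps,\Delta-\eps)$. If $a=0$, then for small $\eps>0$
\[
f(\eps)-f(0)\ge\eps\big[K(\Delta-\eps)-\tfrac12K(\Delta)\big]>0,
\]
which is impossible. Hence $a>0$ and $\Delta<1$. She can thus move in both directions, and
\[
0=f'(0)=\tfrac12K(\Delta)-a\,k(\Delta).
\]
So both flanks have length $K(\Delta)/(2k(\Delta))$. Their sum is $1-\Delta$, which is \eqref{eq:foc}.

(b) The continuous function $R$ has a maximizer $\Delta^*$. By Lemma~\ref{lem:max}, $P(\Delta^*)$ is an equilibrium, so $\psi(\Delta^*)=1$ by~(a). Since $\psi$ is injective there is no other root, and by~(a) no other equilibrium. \qed
\end{proof}

Regularity was used only in the last sentence, so we have also proved the following.

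\begin{corollary}[Existence without regularity]\label{cor:exist}
For every $K$ satisfying Assumption~\ref{ass}, some root of \eqref{eq:foc} is the gap of an equilibrium.
\end{corollary}

\begin{example}[Three roots]
For $k(t)=8t^2-\frac{16}3t+1$, Eq.~\eqref{eq:foc} has the roots $\frac14,\frac12,\frac34$. Wolf and Meir find by computing best responses that the outer two give equilibria~\cite[App.~C]{WM}. Here
\[
R(t)=\tfrac3{32}-\tfrac83\big(t(1-t)-\tfrac3{16}\big)^2 .
\]
Both $\frac14$ and $\frac34$ are global maximizers, so Lemma~\ref{lem:max} confirms this.
\end{example}

\subsection{Polarization}

For arbitrary $K$, let $\Delta^*$ denote the smallest maximizer of $R$. It is an equilibrium gap, and the only one when $K$ is regular. The regular case of the next statement is due to Wolf and Meir~\cite[Sect.~3.2]{WM}. The proof is the usual one for monotone comparative statics~\cite{MiSh}.

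\begin{proposition}[A higher reverse hazard rate polarizes]\label{prop:rhr}
Let $K$ and $\widetilde K$ satisfy Assumption~\ref{ass}, with $\widetilde r\ge r$ on $(0,1)$. Then $\widetilde\Delta^*\ge\Delta^*$.
\end{proposition}

\begin{proof}
The ratio $\rho:=\widetilde K/K$ is non-decreasing on $(0,1)$, because $(\log\rho)'=\widetilde r-r$. For $0<t<\Delta^*$ we get $\widetilde R(t)=\rho(t)R(t)<\rho(\Delta^*)R(\Delta^*)=\widetilde R(\Delta^*)$. Also $\widetilde R(0)=0$, so $\widetilde R$ has no maximizer below $\Delta^*$. \qed
\end{proof}

\section{Alienated Voters and Competitive Candidates}\label{sec:ext}

Now let $\alpha\ge0$ and $\beta\in[0,1)$ be arbitrary. The plan is unchanged: a maximizer supplies an equilibrium, and the first-order conditions show that there is no other.

\subsection{Equilibrium at Fixed $\alpha$ and $\beta$}

Let $b(t):=t-\frac\alpha2(1-t)$, the benefit of a voter at an endpoint under $P(t)$. The role of $R$ is taken by
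\[
\Phi(t):=\begin{cases}
(1-\beta)R(t)-2\beta\,G(t),&\alpha=0,\\[2pt]
(1-\beta)G(t)-\big(1-\frac\beta{1+\alpha}\big)G(b(t)),&\alpha>0 .
\end{cases}
\]
At $\beta=0$ this is still a positive multiple of the flank vote at $P(t)$.

\begin{lemma}[Maximizers are equilibria, general form]\label{lem:gen}
If $\Delta$ maximizes $\Phi$ on $[0,1]$, then $P(\Delta)$ is an equilibrium.
\end{lemma}
\noindent{\small\itshape Proof in Appendix~\ref{app}.}

\begin{lemma}[Necessary conditions~\cite{WM}]\label{lem:nec}
Each equilibrium has the form $P(\Delta)$, where $\alpha/\lambda<\Delta<1$ and
\begin{equation}\label{eq:focgen}
\begin{aligned}
(1+\beta)K(\Delta)&=(1-\beta)(1-\Delta)k(\Delta)&&\text{if }\alpha=0,\\
K(b(\Delta))&=\theta K(\Delta),\quad\theta:=\frac{2(1+\alpha)(1-\beta)}{\lambda(1+\alpha-\beta)},\quad&&\text{if }\alpha>0 .
\end{aligned}
\end{equation}
\end{lemma}
\noindent{\small\itshape Proof in Appendix~\ref{app}.}

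\medskip
Wolf and Meir rewrite the second equation as $\int_{b(\Delta)}^\Delta r=\log(1/\theta)$. This is legitimate because a root in $(0,1)$ has $K(b(\Delta))>0$, that is, $\Delta>\alpha/\lambda$. Dividing by $\alpha$ puts both cases of \eqref{eq:focgen} in the form
\begin{equation}\label{eq:H}
H_\alpha(\Delta)=\ell(\alpha,\beta),\qquad\alpha/\lambda<\Delta<1,
\end{equation}
where
\begin{align*}
H_\alpha(t)&:=\frac{1-t}2\int_0^1r\Big(t-\alpha y\,\frac{1-t}2\Big)\,dy,\\
\ell(\alpha,\beta)&:=\frac1\alpha\Big[\log\Big(1+\frac\alpha2\Big)+\log\Big(1+\frac\beta{1-\beta}\cdot\frac\alpha{1+\alpha}\Big)\Big],
\end{align*}
and $\ell(0,\beta):=\frac{1+\beta}{2(1-\beta)}$ is the limit as $\alpha\downarrow0$.

\begin{theorem}[Existence and uniqueness for every $\beta<1$]\label{thm:gen}
Let $\alpha\ge0$ and $\beta\in[0,1)$, and let $K$ satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] An equilibrium exists.
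\item[(b)] \textup{(Wolf and Meir~\cite[Sect.~5.1]{WM}.)} For super-regular $K$, Eq.~\eqref{eq:focgen} has exactly one root $\Delta^*(\alpha,\beta)$ in $(0,1)$. It exceeds $\alpha/\lambda$, and its symmetric profile is the one and only equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Phi$ is continuous, Lemma~\ref{lem:gen} gives (a). By Lemma~\ref{lem:nec} every equilibrium is symmetric with a gap solving \eqref{eq:H}, so for (b) it suffices that $H_\alpha$ be strictly decreasing. As $t$ grows, the factor $1-t$ strictly falls and the argument of $r$ rises. Since $r$ is positive and non-increasing, the claim follows. \qed
\end{proof}

\subsection{Polarization}

The comparative statics of~\cite[Sects.~4--5]{WM} for costs, alienation and competitiveness can be read off \eqref{eq:H} without differentiating the root.

\begin{proposition}[Three forces on the gap~\cite{WM}]\label{prop:cs}
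Among super-regular cost distributions, $\Delta^*(\alpha,\beta)$ weakly increases when $r$ increases pointwise. It strictly decreases in $\beta$, strictly increases in $\alpha$, and tends to $1$ as $\alpha\to\infty$.
\end{proposition}

\begin{proof}
As $H_\alpha$ is strictly decreasing, the root moves up when $H_\alpha$ rises or $\ell$ falls. Raising $r$ weakly raises $H_\alpha$, and raising $\beta$ strictly raises $\ell$.

Raising $\alpha$ lowers the argument of $r$, so it weakly raises $H_\alpha$ on the new, smaller domain. It also strictly lowers $\ell$, because the bracket defining $\ell$ is strictly concave in $\alpha$ and vanishes at $0$. Finally, $\Delta^*>\alpha/\lambda\to1$. \qed
\end{proof}

\section{Discussion and Further Research}\label{sec:disc}

\paragraph{What regularity does}
Since $R'=k\,(1-\psi)$, regularity gives $R$ a single critical point. Its role in the theorem is therefore to exclude additional equilibria. Without it, Lemma~\ref{lem:max} need not find all of them: in the fold example of~\cite[Sect.~5.3]{WM}, one of three equilibria sits at a local minimum of $R$.

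\paragraph{Open questions}
We used the uniform electorate to write a candidate's share in terms of her flank length and the gap. Wolf and Meir conjecture that at $\alpha=0$ a pure equilibrium exists for every continuous positive voter density, and we do not settle this. It would be interesting to know whether, for symmetric electorates at least, some function of the gap plays the part of $R$.

\appendix
\section{Deferred Proofs}\label{app}

\noindent\textit{Proof of Lemma~\ref{lem:gen}.}
Put $\bar a:=\frac{1-\Delta}2$, and let a candidate move to distance $t\ge0$ from her opponent. Her flank then has length at most $\bar a+\Delta-t$, and the opponent's has length at least $\bar a$. Her payoff is thus at most
\[
W(t):=u(\bar a+\Delta-t,\,t)-\beta\,u(\bar a,t),
\]
while her payoff at $P(\Delta)$ is $W(\Delta)$. We show that $W(t)\le W(\Delta)$.

\emph{The case $\alpha=0$.} By \eqref{eq:u} and \eqref{eq:tangent},
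\begin{align*}
2W(t)&=\Phi(t)+(1+\beta)\big[G(t)+(\Delta-t)K(t)\big]\\
&\le\Phi(\Delta)+(1+\beta)G(\Delta)=2W(\Delta).
\end{align*}

\emph{The case $\alpha>0$.} For $s\le0$ we have $b(s)<0$, so $\Phi(s)=0$. For $s\ge1$ we have $b(s)\ge s$, so $\Phi(s)\le0$. Hence $\Delta$ maximizes $\Phi$ on all of $\mathbb R$. Define $s\in\mathbb R$ by writing $t$ as the convex combination
\[
t=\frac{\lambda s+\alpha\Delta}{2(1+\alpha)} .
\]
Since $b$ is affine with slope $\lambda/2$, we have $b(s)=b(\Delta)+(1+\alpha)(t-\Delta)$. Together with $b(\Delta)=\Delta-\alpha\bar a$, this gives
\[
t-\alpha(\bar a+\Delta-t)=b(s),\qquad t-\alpha\bar a=\frac{b(s)+\alpha b(\Delta)}{1+\alpha}.
\]
Substitute these into \eqref{eq:ualpha}, and apply convexity of $G$ to the first and third terms:
\begin{align*}
\alpha W(t)&=(1-\beta)\frac{2(1+\alpha)}\lambda G(t)-G(b(s))+\beta\,G\Big(\frac{b(s)+\alpha b(\Delta)}{1+\alpha}\Big)\\
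&\le\Phi(s)+\frac{(1-\beta)\alpha}\lambda\,G(\Delta)+\frac{\alpha\beta}{1+\alpha}\,G(b(\Delta)).
\end{align*}
The last line is largest at $s=\Delta$. There $t=\Delta$ and the inequality is an equality, so its value is $\alpha W(\Delta)$. \qed

\bigskip
\noindent\textit{Proof of Lemma~\ref{lem:nec}.}
Take an equilibrium with gap $\Delta$ and flank lengths $a_1,a_2$.

\emph{No ties.} At a tie both payoffs are zero. Let one candidate move a distance $\eps\in(0,\frac{1-\beta}2)$ toward a farthest endpoint. Her flank then has length at least $\frac12-\eps$, and the opponent's at most $\frac12$. Since $u$ is non-negative, non-decreasing and concave in $a$, she earns at least $(1-2\eps-\beta)\,u(\frac12,\eps)>0$. Hence $\Delta>0$.

\emph{No empty flanks.} Suppose $a_i=0$, and let candidate $i$ move a small $\eps>0$ inward. By \eqref{eq:ugen} the opponent's share does not rise, and her own changes by at least $\eps\big[K(\Delta-(1+\alpha)\eps)-K(\Delta)/\lambda\big]>0$. Hence $a_1,a_2>0$ and $\Delta<1$.

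\emph{First-order conditions.} Put $M_i:=\big[K(\Delta)-K(\Delta-\alpha a_i)\big]/\alpha$ if $\alpha>0$, and $M_i:=a_ik(\Delta)$ if $\alpha=0$. By \eqref{eq:ualpha} or \eqref{eq:u}, as candidate $i$ moves inward her share changes at rate $(1-\frac1\lambda)K(\Delta)-(1+\alpha)M_i$. The opponent's share changes at rate $-\frac1\lambda K(\Delta)-M_{-i}$. Therefore
\[
(1+\alpha)M_i-\beta M_{-i}=\frac{1+\alpha+\beta}\lambda\,K(\Delta),\qquad i=1,2 .
\]
As $1+\alpha>\beta$, this linear system has the unique solution
\[
M_1=M_2=\frac{1+\alpha+\beta}{\lambda(1+\alpha-\beta)}\,K(\Delta).
\]
For $\alpha=0$ it gives $a_1=a_2=\frac{1-\Delta}2$ and the first line of \eqref{eq:focgen}. For $\alpha>0$ it says that $K(\Delta-\alpha a_i)=\theta K(\Delta)>0$ for both $i$. Since $K$ is strictly increasing on $[0,1]$, again $a_1=a_2=\frac{1-\Delta}2$. This yields the second line of \eqref{eq:focgen} and $b(\Delta)>0$, that is, $\Delta>\alpha/\lambda$. \qed

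\end{document}
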